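\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\NN{{\mathbb N}}
\newcommand\FF{{\mathbb F}}
\newcommand\acirc{{\mathring a}}
\newcommand\Dem{{\mathring\delta}}
\newcommand\wt{\operatorname{wt}}
\newcommand\defn[1]{{\bf #1}}
\newcommand\pair[2]{\langle #1,#2^\vee\rangle}

\begin{document}

\title{Slopes, trajectories, and structure constants for $K_T^*(G/B)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a path formula for the structure constants of the equivariant
$K$-theory of any Kac--Moody flag variety. It applies to a family of bases
depending on a real weight, which includes the structure sheaf and ideal sheaf
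bases. When the Weyl group is right-angled, every term is positive. For these
groups we obtain a Littlewood--Richardson rule for all three families of
constants computed by Goldin and Knutson, and their coefficients lie in
$\#\mathrm P$. For arbitrary $G$ we also extend the Goldin--Knutson operator
formula to the whole family of bases, using only reduced subwords, and we prove
their conjecture that the Schubert structure operators satisfy all braid
relations.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction and the main theorems}

Let $G$ be a complex Kac--Moody group, not necessarily symmetrizable, with
Borel subgroup $B$, maximal torus $T$, weight lattice $T^*$ and Weyl group $W$.
The simple roots $\alpha_1,\ldots,\alpha_n$ are assumed linearly independent,
as are the simple coroots. The Cartan matrix is
$A_{ij}=\pair{\alpha_j}{\alpha_i}$. ``Root'' always means real root, and an
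\defn{inversion} of $x\in W$ is a root $\beta>0$ with $x\beta<0$.
We say that $W$ is \defn{right-angled} if
$$A_{ij}A_{ji}\notin\{1,2,3\}\qquad\text{for all }i\ne j.$$
Equivalently, any two simple reflections either commute or generate an infinite
group.

As in \cite{GK}, write $S_w\in H_T^*(G/B)$ for the Schubert classes, and
$\xi_w,\xi_w^\circ\in K_T^*(G/B)$ for the structure sheaf and ideal sheaf
classes of codimension $\ell(w)$. Their structure constants are
$c_{uv}^w$, $a_{uv}^w$ and $\acirc_{uv}^w$. Goldin and Knutson
\cite[Theorem 1]{GK} computed all three by formul\ae\ that are manifestly
polynomial but involve cancellation. We give a formula in which all the signs
have a single source, which is absent when $W$ is right-angled.

\subsection{The operators}

Put $V=T^*\otimes\RR$. Let $\FF$ be the fraction field of the group ring
$\ZZ[V]=\bigoplus_{\lambda\in V}\ZZ e^\lambda$, and let $\FF[W]$ be its smash
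product with $W$. For a simple root $\alpha$ and a real number $f$, define
$$d_\alpha(f):=\frac{1}{e^{-\alpha}-1}\,\big(r_\alpha-e^{-f\alpha}\big)
\quad\in\FF[W].$$
In terms of the Demazure operators
$\Dem_\alpha=(1-e^{-\alpha})^{-1}(1-r_\alpha)$ and
$\delta_\alpha=(1-e^{-\alpha})^{-1}(1-e^{-\alpha}r_\alpha)$, we have
$$d_\alpha(0)=\Dem_\alpha,\qquad d_\alpha(1)=-\bar\delta_\alpha,
\qquad\text{where }\ \bar\delta_\alpha:=\delta_\alpha r_\alpha
=(1-e^{\alpha})^{-1}(1-e^{\alpha}r_\alpha).$$
Each of the families $\Dem,\delta,\bar\delta$ consists of idempotents
satisfying the braid relations.

Write $\{t\}=t-\lfloor t\rfloor$, and let $[\mathcal S]$ be $1$ or $0$
according as the statement $\mathcal S$ is true or false. For a word
$Q=(i_1,\ldots,i_m)$ put $Q_{>k}=r_{i_{k+1}}\cdots r_{i_m}$. Call
$\lambda\in V$ \defn{regular for $Q$} if none of the numbers
$\pair{Q_{>k}\lambda}{\alpha_{i_k}}$ is an integer. In that case define, with
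factors ordered from left to right,
$$D_Q^\lambda:=\prod_{k=1}^m
d_{\alpha_{i_k}}\big(\{\pair{Q_{>k}\lambda}{\alpha_{i_k}}\}\big).$$
By Lemma \ref{lem:braid} below, all reduced words for $w$ give the same
operator $D_w^\lambda$. We call $\lambda$ the \defn{slope}.

\subsection{The bases}

Suppose $\pair\lambda\beta\notin\ZZ$ for every root $\beta$. Define classes
$\xi_v^\lambda$ by their point restrictions, through the expansion
\begin{equation}\label{eq:xidef}
x=\sum_{v}(-1)^{\ell(v)}\,(\xi_v^\lambda|_x)\ e^{-v\lambda}D_v^\lambda e^{\lambda}
\qquad(x\in W).
\end{equation}
We check in \S\ref{sec:ingredients} that they form a basis of $K_T^*(G/B)$,
related to $\{\xi_v\}$ by a unitriangular matrix. (As usual, infinite linear
combinations are allowed.) On any fixed finite-dimensional Schubert variety,
$\xi_v^\lambda$ restricts to $\xi_v$ when $\lambda$ is small and dominant, and
to $\xi_v^\circ$ when $\lambda$ is small and antidominant. We need the other
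slopes even for these two bases, because our recursion passes through them.

\subsection{Multiplying in these bases}\label{ssec:mult}

Call a pair $(\lambda,\mu)$ \defn{generic} if the $2n+1$ numbers
$1$, $\pair\lambda{\alpha_i}$, $\pair\mu{\alpha_i}$ are linearly independent
over $\QQ$. Then $(x\lambda,y\mu)$ is generic for all $x,y\in W$.
Define $k_{uv}^w(\lambda,\mu)\in\ZZ[V]$ by
\begin{equation}\label{eq:kdef}
\xi_u^\lambda\,\xi_v^\mu=\sum_w(-1)^{\ell(u)+\ell(v)-\ell(w)}\,
e^{u\lambda+v\mu-w(\lambda+\mu)}\ k_{uv}^w(\lambda,\mu)\ \xi_w^{\lambda+\mu}.
\end{equation}
To recover the classical constants, take $\epsilon>0$ transcendental and
\begin{equation}\label{eq:small}
\pair\lambda{\alpha_i}=\pm\epsilon^{i},\qquad
\pair\mu{\alpha_i}=\pm\epsilon^{n+i}\qquad(1\le i\le n),
\end{equation}
with the same sign throughout. Then
\begin{equation}\label{eq:limit}
(-1)^{\ell(u)+\ell(v)-\ell(w)}\lim_{\epsilon\to0}k_{uv}^w(\lambda,\mu)=
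\begin{cases}a_{uv}^w&\text{for the sign }+,\\
\acirc_{uv}^w&\text{for the sign }-.\end{cases}
\end{equation}

Now fix a generic pair $(\lambda,\mu)$, an element $w\ne1$, and a simple
reflection $s=r_\alpha$ with $ws<w$. Put
$$f=\{\pair\lambda\alpha\},\qquad g=\{\pair\mu\alpha\},\qquad
\nu=s(\lambda+\mu),$$
and define four \defn{exit times}
$$t_{00}=f+g-1,\qquad t_{01}=f,\qquad t_{10}=g,\qquad t_{11}=1.$$
A \defn{trajectory} moves through states $(x,\theta)$ with $x\in W$, $xs>x$ and
$0\le\theta<1$. It starts at $(ws,0)$ with weight $1$. From $(x,\theta)$ it
advances to a time $\theta'\in(\theta,1]$, which multiplies its weight by
$e^{-(\theta'-\theta)x\alpha}$. It then does one of two things.
\begin{itemize}
\item It \defn{exits} with \defn{type} $(\sigma,\tau)\in\{0,1\}^2$ and
\defn{endpoint} $x$. This requires $\theta'=t_{\sigma\tau}$, and ends the
trajectory.
\item It \defn{folds} along a positive root $\beta$. This requires
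$$\ell(xr_\beta)=\ell(x)-1\qquad\text{and}\qquad
\pair{\nu+\theta'\alpha}\beta\in\ZZ.$$
If $\pair\alpha\beta>0$, the fold is called \defn{negative} and the weight is
multiplied by $-1$. Put $y=xr_\beta$. If $ys>y$, the next state is
$(y,\theta')$. If $ys<y$, the fold is allowed only when
$$\{\theta'-f\}+\{\theta'-g\}>1,$$
and the trajectory then \defn{bounces} to the state $(ys,\{f+g-\theta'\})$.
\end{itemize}
There is one exception to these weights: the trajectory of type $(1,1)$ with no
folds has weight $e^{-ws\alpha}-1$ instead of $e^{-ws\alpha}$.
Each fold shortens $x$, so there are finitely many trajectories.

\begin{Theorem}\label{thm:paths}
For any $G$ and any generic $(\lambda,\mu)$ we have $k_{uv}^1=[u=v=1]$, and
for $ws<w$,
$$k_{uv}^w(\lambda,\mu)=\sum_\pi\wt(\pi)\
k_{us^\sigma,\,vs^\tau}^{\,x}(s^\sigma\lambda,s^\tau\mu).$$
Here $x$ and $(\sigma,\tau)$ are the endpoint and type of the trajectory $\pi$.
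The sum is over those $\pi$ such that $us<u$ if $\sigma=1$, and $vs<v$ if
$\tau=1$.
\end{Theorem}

For each $w\neq1$ let $s$ be its right descent of smallest index. Iterating
Theorem \ref{thm:paths} writes $k_{uv}^w$ as a sum over sequences of
trajectories leading from $(u,v,w)$ to $(1,1,1)$. We call such a sequence a
\defn{history}. Its weight is the product of the weights of its trajectories.

\begin{Theorem}\label{thm:positive}
Suppose $W$ is right-angled.
\begin{enumerate}
\item There are no negative folds. Thus $k_{uv}^w(\lambda,\mu)$ is the sum,
over histories, of weights of the form
$$e^{-\kappa}\prod_j\big(e^{-\beta_j}-1\big),$$
with $\kappa\in\sum_i\RR_{\ge0}\,\alpha_i$ and each $\beta_j$ a positive root.
\item For the slopes \eqref{eq:small}, the set of histories is independent of
$\epsilon$ once $\epsilon$ is small, and each $\kappa$ tends to an element of
$\sum_i\NN\alpha_i$. So every history contributes to
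$(-1)^{\ell(u)+\ell(v)-\ell(w)}a_{uv}^w$, respectively
$(-1)^{\ell(u)+\ell(v)-\ell(w)}\acirc_{uv}^w$, a polynomial in the variables
$z_i=e^{-\alpha_i}-1$ with coefficients in $\NN$.
\item The coefficient of $\prod_iz_i^{m_i}$ in either of these two
polynomials, and the coefficient of $\prod_i\alpha_i^{m_i}$ in $c_{uv}^w$, are
$\#\mathrm P$ functions. The input is the Cartan matrix in binary, reduced
words for $u,v,w$, and $m_1,\ldots,m_n$ in unary.
\end{enumerate}
\end{Theorem}

{\em Example.} Let $A_{12}=A_{21}=-2$, $u=v=r_1$ and $w=r_1r_2r_1$, and take
the sign $+$ in \eqref{eq:small}. There are two histories. Each is a single
trajectory of type $(1,1)$ starting at $(r_1r_2,0)$. We give their times in the
limit $\epsilon\to0$. The first folds along $\alpha_1+2\alpha_2$ at time $0$
and along $\alpha_2$ at time $\frac12$. The second folds along $\alpha_2$ at
time $\frac12$ and bounces to $(1,\frac12)$. Hence
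\begin{align*}
-a_{r_1,r_1}^{r_1r_2r_1}
&=e^{-(\alpha_1+2\alpha_2)/2}e^{-\alpha_1/2}
+e^{-(3\alpha_1+2\alpha_2)/2}e^{-\alpha_1/2}\\
&=e^{-\alpha_1-\alpha_2}+e^{-2\alpha_1-\alpha_2}.
\end{align*}

{\em Example.} Given an $m\times m$ matrix $M$ of zeros and ones, take $n=2m$,
$A_{i,m+j}=-M_{ij}$ and $A_{m+j,i}=-4M_{ij}$, with the other off-diagonal
entries zero. Then $W$ is right-angled. For $u=v=r_{m+1}\cdots r_{2m}$ and
$w=r_1\cdots r_{2m}$, the formula of \cite[Theorem 1]{GK} has one term,
$$c_{uv}^w=(-\partial_1)\cdots(-\partial_m)\cdot(\alpha_{m+1}\cdots\alpha_{2m})
=\operatorname{per}M,$$
where $\partial_i=\alpha_i^{-1}(1-r_i)$. By Valiant's theorem \cite{Va}, the
functions in Theorem \ref{thm:positive}(3) are therefore
$\#\mathrm P$-complete.

\smallskip
We do not obtain a positive rule for every $G$. If
$A_{ij}A_{ji}\in\{1,2,3\}$, take $w$ to be the longest element of
$\langle r_i,r_j\rangle$ and $s=r_i$; then there is a negative fold along
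$r_i\alpha_j$. So the right-angled groups are exactly those for which negative
folds never occur. In particular, Theorem \ref{thm:paths} is a signed formula
for the finite-dimensional simple groups of rank at least two.

\subsection{Operator formul\ae\ and the structure operators}

Our remaining results hold for every $G$. For a subword $R\subset Q$, let
$R_{>k}$ be the product of the letters of $R$ in positions after $k$.

\begin{Theorem}\label{thm:operators}
Let $Q=(i_1,\ldots,i_m)$ be a reduced word for $w$, and let $(\lambda,\mu)$ be
generic. Then
$$k_{uv}^w(\lambda,\mu)=
\sum_{\substack{R,S\subset Q\ \mathrm{reduced}\\ \prod R=u,\ \prod S=v}}
B_1B_2\cdots B_m\cdot1,$$
where, writing $\alpha=\alpha_{i_k}$ and $q=e^{-\alpha}$,
$$B_k=\begin{cases}
(q-1)\,r_\alpha&k\in R\cap S,\\
q^{g_k}\,r_\alpha&k\in R\setminus S,\\
q^{f_k}\,r_\alpha&k\in S\setminus R,\\
(q-1)^{-1}(q^{f_k+g_k}r_\alpha-q^{h_k})&k\notin R\cup S,
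\end{cases}
\qquad
\begin{aligned}
f_k&=\{\pair{R_{>k}\lambda}\alpha\},\\
g_k&=\{\pair{S_{>k}\mu}\alpha\},\\
h_k&=\{\pair{Q_{>k}(\lambda+\mu)}\alpha\}.
\end{aligned}$$
Every division that occurs is exact in $\ZZ[V]$.
\end{Theorem}

In the limit giving $a_{uv}^w$ we have $f_k=[r_\alpha R_{>k}<R_{>k}]$,
$g_k=[r_\alpha S_{>k}<S_{>k}]$ and $h_k=0$. For $\acirc_{uv}^w$, each of these
three values is subtracted from $1$. So both $K$-theoretic constants are sums
over the same pairs of reduced subwords as $c_{uv}^w$. The sums in
\cite[Theorem 1]{GK} run over all subwords with the given Demazure products.

From their formul\ae, Goldin and Knutson extracted the
\defn{Schubert structure operators}
\begin{align*}
L^\alpha&=\partial_\alpha r_\alpha\otimes1\otimes1
+r_\alpha\otimes(\partial_\alpha\otimes1+1\otimes\partial_\alpha)
+\alpha r_\alpha\otimes\partial_\alpha\otimes\partial_\alpha,\\
\Lambda^\alpha&=e^\alpha r_\alpha\Dem_\alpha\otimes1\otimes1
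+r_\alpha\otimes(\Dem_\alpha\otimes1+1\otimes\Dem_\alpha)
-(1-e^{-\alpha})r_\alpha\otimes\Dem_\alpha\otimes\Dem_\alpha,\\
\Lambda_\circ^\alpha&=-e^{-\alpha}r_\alpha\delta_\alpha\otimes1\otimes1
+e^{-\alpha}r_\alpha\otimes(\delta_\alpha\otimes1+1\otimes\delta_\alpha)
+(1-e^{-\alpha})r_\alpha\otimes\delta_\alpha\otimes\delta_\alpha.
\end{align*}
The tensor products are over $\ZZ$. The first factor is an operator with
coefficients in $H_T^*$ or $K_T^*$, and the other two lie in the nil or zero
Hecke ring over $\ZZ$. In \cite[Theorem 2]{GK} the braid relations are
established, partly by computer, in the simply laced case, and for $L^\alpha$
also in the doubly laced case. Goldin and Knutson conjectured the remaining
relations and asked for a closed form of $L^w$.

\begin{Theorem}\label{thm:braid}
For every $G$, each of the families $\{L^\alpha\}$, $\{\Lambda^\alpha\}$,
$\{\Lambda_\circ^\alpha\}$ satisfies all the braid relations. Their products
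along a reduced word for $w$ are
\begin{align*}
L^w&=\sum_{y,u,v}(-1)^{\ell(y)}\,c_{yuv}^w\
\partial_y\otimes\partial_u\otimes\partial_v,\\
\Lambda^w&=\sum_{y,u,v}(-1)^{\ell(y)+\ell(u)+\ell(v)-\ell(w)}\,a_{yuv}^w\
\Dem_y\otimes\Dem_u\otimes\Dem_v,\\
\Lambda_\circ^w&=\sum_{y,u,v}\acirc_{yuv}^w\
\bar\delta_y\otimes\delta_u\otimes\delta_v.
\end{align*}
Here $c_{yuv}^w$ is the coefficient of $S_w$ in $S_yS_uS_v$, and
$a_{yuv}^w$, $\acirc_{yuv}^w$ are defined in the same way.
\end{Theorem}

The signs of the classical constants were determined geometrically by Graham
\cite{Gr} in cohomology and by Anderson, Griffeth and Miller \cite{AGM} in
finite-type $K$-theory. Kumar \cite{Ku} and Baldwin and Kumar \cite{BK} treated
the $K$-theory of symmetrizable Kac--Moody groups. For the ordinary cohomology
of $GL_n/B$ there are now a counting rule of Lam \cite{La}, a sum-of-squares
formula of Spink and Tewari \cite{ST}, and a $\#\mathrm P$ rule of Hodges and
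Yin \cite{HY}. The closest antecedent of Theorem \ref{thm:positive} is the
positive formula of Berenstein and Richmond \cite{BR}, which holds in
equivariant cohomology when $A_{ij}A_{ji}\ge4$ for all $i\ne j$.
Theorem \ref{thm:positive} allows commuting generators and covers equivariant
$K$-theory.

Our method uses the Kostant--Kumar coproduct \cite{KK1,KK2}. Goldin and Zhong
\cite{GZ} used it to reprove the Goldin--Knutson formul\ae\ and extend them to
oriented cohomology and stable bases; see also Su \cite{Su}. Our proofs of
Theorems \ref{thm:operators} and \ref{thm:braid} are in the same spirit. Slopes
and wall-crossing come from the theory of $K$-theoretic stable envelopes
\cite{SZZ}, and the $d_\alpha(f)$ are analogues of the twisted
Demazure--Lusztig operators of Koncki and Weber \cite{KW}. Folding along a line
segment is the mechanism of the Chevalley formul\ae\ of \cite{PR,LP,LS}. In
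cohomology, Theorem \ref{thm:paths} becomes a close relative of Knutson's
recurrence \cite{Kn}. The additional ingredient in $K$-theory is the bounce
(Lemma \ref{lem:bounce}). It removes the negative terms that a Chevalley
formula produces for the nondominant weight $-\alpha$ once $x$ has acquired the
descent $s$.

\section{Ingredients of the proofs}\label{sec:ingredients}

Fix a simple root $\alpha$, and abbreviate $r=r_\alpha$, $q=e^{-\alpha}$,
$d=d_\alpha$. Directly from the definition,
\begin{gather}
r=q^f+(q-1)\,d(f),\qquad r\,d(f)=q^{1-f}d(f),\qquad
d(f-1)=d(f)+q^{f-1},\label{eq:rank1}\\
e^{-r\lambda}\,d(f)\,e^\lambda=d\big(f-\pair\lambda\alpha\big).\label{eq:conj}
\end{gather}
If $N$ lies in a left $\FF[W]$-module and $rN=q^pN$, then
\begin{equation}\label{eq:eigen}
d(h)N=\frac{q^p-q^h}{q-1}\,N.
\end{equation}
In particular $d(1-f)\,d(f)=0$.

For a word $Q=(i_1,\ldots,i_m)$ with product $x$, put
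$\gamma_k=Q_{>k}^{-1}\alpha_{i_k}$. If $Q$ is reduced, the $\gamma_k$ are the
inversions of $x$, so it makes sense to call $\lambda$ regular for $x$.
By \eqref{eq:conj},
\begin{equation}\label{eq:hat}
\widehat D_Q^\lambda:=e^{-x\lambda}D_Q^\lambda e^\lambda
=\prod_{k=1}^m d_{\alpha_{i_k}}\big(-\lfloor\pair\lambda{\gamma_k}\rfloor\big),
\end{equation}
which is locally constant in $\lambda$. The operator $D_Q^\lambda$ is unchanged
when a root is added to $\lambda$. For a concatenation of words we have
$D_{Q'Q''}^\lambda=D_{Q'}^{x''\lambda}D_{Q''}^\lambda$, where $x''=\prod Q''$.

\begin{Lemma}\label{lem:wall}
Suppose $\pair\lambda{\gamma_k}$ is an integer for $k=j$ and for no other $k$.
Let $D_Q^{\lambda+}$ and $D_Q^{\lambda-}$ be the limits of $D_Q^{\lambda'}$ as
$\lambda'\to\lambda$ with $\pair{\lambda'-\lambda}{\gamma_j}$ positive and
negative respectively. Then
$$D_Q^{\lambda+}-D_Q^{\lambda-}=D_{Q\setminus j}^\lambda.$$
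\end{Lemma}

\begin{proof}
The two products differ only in the $j$th factor, which is $d(0)$ in the first
and $d(1)$ in the second. Since $d(0)-d(1)=1$, their difference is the product
of the other factors. Deleting the $j$th letter leaves $\gamma_k$ unchanged for
$k>j$, and replaces it by $r_{\gamma_j}\gamma_k$ for $k<j$. This changes
$\pair\lambda{\gamma_k}$ by an integer multiple of the integer
$\pair\lambda{\gamma_j}$, so the fractional parts are the same.
\end{proof}

\begin{Lemma}\label{lem:braid}
Let $\lambda$ be regular for $Q$. Then $D_Q^\lambda$ is invariant under braid
moves. It depends only on $\prod Q$ if $Q$ is reduced, and is zero otherwise.
\end{Lemma}

\begin{proof}
If $Q$ has two equal adjacent letters, then $D_Q^\lambda$ contains a factor
$d(1-f)d(f)=0$. A braid move permutes the $\gamma_k$, so it preserves
regularity. By the word property \cite[Theorem 3.3.1]{BB}, any two reduced
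words for an element are related by braid moves, and a nonreduced word can be
carried by braid moves to one with two equal adjacent letters. So it suffices
to prove $\widehat D_Q^\lambda=\widehat D_{Q'}^\lambda$ when $Q,Q'$ are the two
reduced words for the longest element of a finite rank $2$ parabolic subgroup.

The difference $\widehat D_Q^\lambda-\widehat D_{Q'}^\lambda$ is constant on
each alcove of this rank $2$ root system. On the fundamental alcove it
vanishes, by \eqref{eq:hat} and the braid relation for the $\Dem_\alpha$.
Consider a point lying on just one wall, with root $\gamma$, and apply
Lemma \ref{lem:wall} to both words. If $\gamma$ is not simple, the deleted
letter is interior in each word. Both resulting words then have equal adjacent
letters, so both jumps are zero. If $\gamma$ is simple, we delete the first
letter of one word and the last letter of the other, and obtain the same word.
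In either case the difference does not jump, so it vanishes on every alcove.
\end{proof}

We use the Kostant--Kumar description \cite{KK1,KK2} of the three classical
bases. A class is determined by its point restrictions, products are computed
pointwise, and
\begin{equation}\label{eq:KK}
\begin{gathered}
x=\sum_v(-1)^{\ell(v)}(S_v|_x)\,\partial_v,\\
x=\sum_v(-1)^{\ell(v)}(\xi_v|_x)\,\Dem_v,\qquad
x=\sum_v(\xi_v^\circ|_x)\,\bar\delta_v.
\end{gathered}
\end{equation}
To confirm the conventions, expand a reduced word for $x$ using
$r=1-\alpha\partial$, $r=1+(q-1)\Dem$ and $r=q+(1-q)\bar\delta$ respectively.
The results are the AJS/Billey and Graham/Willems formul\ae\ as stated in
\cite[\S1.3]{GK}.

For integer $j$, the operator $d(j)$ differs from $\Dem_\alpha$ by an element
of $K_T^*$. So \eqref{eq:hat} gives
$\widehat D_v^\lambda\in\Dem_v+\sum_{y<v}K_T^*\,\Dem_y$. Comparing
\eqref{eq:xidef} with \eqref{eq:KK}, we see that $\{\xi_v^\lambda\}$ is a
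unitriangular transform of $\{\xi_v\}$ over $K_T^*$. Now fix $w$. For all
$v\le w$, equation \eqref{eq:hat} gives $\widehat D_v^\lambda=\Dem_v$ if
$\lambda$ is small and dominant, and
$\widehat D_v^\lambda=(-1)^{\ell(v)}\bar\delta_v$ if $\lambda$ is small and
antidominant. This proves \eqref{eq:limit}.

Let $\mathcal M=\FF[W]\otimes_\FF\FF[W]$ be the tensor product of left vector
spaces. It is a left $\FF[W]$-module, with $W$ acting diagonally. Right
multiplication in either factor commutes with this action. Extend each function
$W\to\FF$ left linearly to $\FF[W]$. The pointwise product of functions is then
dual to the map $h\mapsto h\cdot(1\otimes1)$, which sends $x$ to $x\otimes x$.
By \eqref{eq:xidef}, the basis $\{(-1)^{\ell(v)}\xi_v^\lambda\}$ is dual to
$\{\widehat D_v^\lambda\}$. Dualizing \eqref{eq:kdef}, and multiplying the two
factors on the right by $e^{-\lambda}$ and $e^{-\mu}$, gives
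\begin{equation}\label{eq:coproduct}
D_w^{\lambda+\mu}\cdot(1\otimes1)
=\sum_{u,v}k_{uv}^w(\lambda,\mu)\ D_u^\lambda\otimes D_v^\mu.
\end{equation}

\section{Proof of Theorem \ref{thm:paths}}\label{sec:paths}

The case $w=1$ is clear from \eqref{eq:coproduct}. For $w\ne1$ keep the
notation $s,\alpha,f,g,\nu,t_{\sigma\tau}$ of \S\ref{ssec:mult}, and write
$q=e^{-\alpha}$ and $d=d_\alpha$. Since
$\nu\equiv\lambda+\mu-(f+g)\alpha$ modulo $\ZZ\alpha$, we have
\begin{equation}\label{eq:exit}
\nu+t_{\sigma\tau}\alpha\equiv s^\sigma\lambda+s^\tau\mu\pmod{\ZZ\alpha}.
\end{equation}

\begin{Lemma}\label{lem:generic}
For each real $\theta$, at most one positive root $\beta$ satisfies
$\pair{\nu+\theta\alpha}\beta\in\ZZ$, and such a root has
$\pair\alpha\beta\neq0$. There is no such root if $\theta$ is congruent modulo
$\ZZ$ to an exit time.
\end{Lemma}

\begin{proof}
By genericity, none of the four weights $s^\sigma\lambda+s^\tau\mu$ pairs
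integrally with a nonzero vector in the coroot lattice. One of these weights is
$\nu$, so $\pair\alpha\beta\ne0$. The last assertion follows from
\eqref{eq:exit}. If two distinct positive roots $\beta,\gamma$ both qualified,
then $\nu$ would pair integrally with the nonzero vector
$\pair\alpha\gamma\beta^\vee-\pair\alpha\beta\gamma^\vee$.
\end{proof}

Define elements of $\mathcal M$ by
$$m_{\sigma\tau}=d(f)^\sigma\otimes d(g)^\tau,\qquad
M(\theta)=\sum_{(\sigma,\tau):\ t_{\sigma\tau}>\theta}
q^{\,t_{\sigma\tau}-\theta}\,m_{\sigma\tau}.$$
Thus $M(\theta)$ collects the exits still available at time $\theta$, and
vanishes for $\theta\ge1$. By \eqref{eq:rank1},
$s\otimes s=(q^f+(q-1)d(f))\otimes(q^g+(q-1)d(g))$. Therefore
\begin{equation}\label{eq:start}
\begin{split}
d(\{f+g\})\cdot(1\otimes1)
&=\frac{q^{f+g}-q^{\{f+g\}}}{q-1}\,m_{00}+q^fm_{01}+q^gm_{10}+(q-1)m_{11}\\
&=M(0)-m_{11}.
\end{split}
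\end{equation}

\begin{Lemma}\label{lem:bounce}
Let $0<\theta<1$. Suppose that $\theta$ is not congruent modulo $\ZZ$ to an
exit time, and that $2\theta-f-g\notin\ZZ$. Then
$$d(\{2\theta-f-g\})\cdot M(\theta)
=\big[\{\theta-f\}+\{\theta-g\}>1\big]\ M(\{f+g-\theta\}).$$
\end{Lemma}

\begin{proof}
Exchanging the tensor factors if necessary, assume $f<g$. Put
$$N_{\sigma\tau}(\theta)=q^{1-\theta}\,d(f-\sigma)\otimes d(g-\tau).$$
The third identity in \eqref{eq:rank1} gives
$$M(\theta)=\begin{cases}
N_{00}(\theta)&\text{if }g<\theta<1,\\
N_{01}(\theta)&\text{if }f<\theta<g,\\
N_{10}(\theta)+N_{01}(\theta)-N_{00}(\theta)&\text{if }f+g-1<\theta<f,\\
N_{11}(\theta)&\text{if }\theta<f+g-1.
\end{cases}$$
The second identity gives
$s\cdot N_{\sigma\tau}(\theta)=q^pN_{\sigma\tau}(\theta)$, where
$p=2\theta-f-g+\sigma+\tau$. Write $h=\{2\theta-f-g\}=\{p\}$.
By \eqref{eq:eigen},
\begin{equation}\label{eq:dN}
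d(h)\cdot N_{\sigma\tau}(\theta)=\begin{cases}
N_{\sigma\tau}(\theta+1-p)&\text{if }1<p<2,\\
0&\text{if }0<p<1,\\
-N_{\sigma\tau}(\theta-p)&\text{if }-1<p<0.
\end{cases}
\end{equation}

In the three cases where $M(\theta)$ is a single $N_{\sigma\tau}(\theta)$, we
have $p=\{\theta-f\}+\{\theta-g\}\in(0,2)$. If $p<1$, both sides of the lemma
vanish. If $p>1$, it is enough to check that $\theta^*=\theta+1-p$ lies in
$(0,1)$ and falls under the same case as $\theta$. We check this in each case.
\begin{itemize}
\item If $g<\theta$, then $\theta^*=f+g+1-\theta$, and $g<\theta^*<\theta$.
\item If $f<\theta<g$, then $\theta^*=f+g-\theta\in(f,g)$.
\item If $\theta<f+g-1$, then $\theta^*=f+g-1-\theta\in(0,f+g-1)$.
\end{itemize}

In the remaining case, $\max(0,f+g-1)<\theta<f$, so $-1<2\theta-f-g<0$.
Hence $\{\theta-f\}+\{\theta-g\}=2\theta-f-g+2>1$. By \eqref{eq:dN}, the
operator $d(h)$ kills $N_{10}(\theta)$ and $N_{01}(\theta)$, and sends
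$-N_{00}(\theta)$ to $N_{00}(f+g-\theta)$. This equals $M(f+g-\theta)$ because
$g<f+g-\theta<1$.
\end{proof}

Whenever $\nu+\theta\alpha$ is regular for $x$, put
$$E(x,\theta)=D_x^{\nu+\theta\alpha}\cdot M(\theta).$$
In the next lemma trajectories may start at other states, and $\wt'$ denotes
the weight without the exception made in \S\ref{ssec:mult}.

\begin{Lemma}\label{lem:flow}
Let $xs>x$ and $0\le\theta<1$. Suppose that $\theta$ is not an exit time and
that $\nu+\theta\alpha$ is regular for $x$. Then
$$E(x,\theta)=\sum_\pi\wt'(\pi)\
D_{x'}^{s^\sigma\lambda+s^\tau\mu}\cdot m_{\sigma\tau}.$$
The sum is over trajectories $\pi$ starting at $(x,\theta)$, and $x'$ and
$(\sigma,\tau)$ denote the endpoint and type of $\pi$.
\end{Lemma}

\begin{proof}
We use induction on $\ell(x)$. For $t\ge\theta$ consider
$$\phi(t)=e^{-(t-\theta)x\alpha}E(x,t)
=e^{x\nu+\theta x\alpha}\ \widehat D_x^{\nu+t\alpha}\,e^{-\nu}
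\cdot\big(q^{t}M(t)\big).$$
Both $\widehat D_x^{\nu+t\alpha}$ and $q^tM(t)$ are step functions of $t$, and
$\phi(t)=0$ for $t>1$. So $E(x,\theta)=\phi(\theta)$ is the sum of the finitely
many jumps $\phi(t-)-\phi(t+)$ with $t\in(\theta,1]$. Each jump carries the
factor $e^{-(t-\theta)x\alpha}$, which is the weight for advancing to time $t$.
By Lemma \ref{lem:generic}, the jumps are of two separate kinds.

If $t=t_{\sigma\tau}$ is an exit time, then by \eqref{eq:exit} the remaining
factor is $D_x^{s^\sigma\lambda+s^\tau\mu}\cdot m_{\sigma\tau}$. This is the
term of the trajectory that exits at $t$.

Otherwise, $\pair{\nu+t\alpha}\beta\in\ZZ$ for exactly one inversion $\beta$ of
$x$. Put $y=xr_\beta$. By Lemmas \ref{lem:wall} and \ref{lem:braid}, the
remaining factor is zero unless $\ell(y)=\ell(x)-1$, and in that case it is
$\pm E(y,t)$. Earlier times lie on the $+$ side of the wall exactly when
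$\pair\alpha\beta<0$, so the sign is that of the fold along $\beta$.

If $ys>y$, we apply the inductive hypothesis to $(y,t)$. If $ys<y$, then
$$D_y^{\nu+t\alpha}=D_{ys}^{s(\nu+t\alpha)}\ d(\{2t-f-g\}),$$
and $s(\nu+t\alpha)=\lambda+\mu-t\alpha\equiv\nu+t^*\alpha$ modulo $\ZZ\alpha$,
where $t^*=\{f+g-t\}$. Since $xs>x$ we have $\beta\ne\alpha$, so
Lemma \ref{lem:generic} shows that $t$ satisfies the hypotheses of
Lemma \ref{lem:bounce}. Hence
$$E(y,t)=\big[\{t-f\}+\{t-g\}>1\big]\ E(ys,t^*),$$
which is the bounce rule. The weight $\nu+t^*\alpha$ is regular for $ys$
because $\nu+t\alpha$ is regular for $y$. Also $t^*$ is not an exit time,
because $t\mapsto f+g-t$ permutes the exit times modulo $\ZZ$. So the inductive
hypothesis applies to $(ys,t^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
We have $D_w^{\lambda+\mu}=D_{ws}^\nu\,d(\{f+g\})$. By \eqref{eq:start} and
Lemma \ref{lem:flow},
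$$D_w^{\lambda+\mu}\cdot(1\otimes1)
=E(ws,0)-D_{ws}^{s\lambda+s\mu}\cdot m_{11}
=\sum_\pi\wt(\pi)\ D_x^{s^\sigma\lambda+s^\tau\mu}\cdot m_{\sigma\tau}.$$
The subtracted term accounts for the exceptional weight $e^{-ws\alpha}-1$.
Right multiplication commutes with the left action, so \eqref{eq:coproduct}
gives
$$D_x^{s^\sigma\lambda+s^\tau\mu}\cdot m_{\sigma\tau}
=\sum_{u',v'}k_{u'v'}^x(s^\sigma\lambda,s^\tau\mu)\
D_{u'}^{s^\sigma\lambda}d(f)^\sigma\otimes D_{v'}^{s^\tau\mu}d(g)^\tau.$$
By Lemma \ref{lem:braid}, $D_{u'}^{s\lambda}d(f)=[u's>u']\,D_{u's}^\lambda$,
and similarly in the second factor. Comparing coefficients of
$D_u^\lambda\otimes D_v^\mu$ proves the theorem.
\end{proof}

\section{Right-angled Weyl groups}

\begin{Lemma}\label{lem:rightangled}
Suppose $W$ is right-angled. If $\alpha$ is simple, $xr_\alpha>x$, and $\beta$
is an inversion of $x$, then $\pair\alpha\beta\le0$.
\end{Lemma}

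\begin{proof}
Suppose not. The roots $\alpha$ and $\gamma=r_\alpha\beta$ are distinct
inversions of $xr_\alpha$, and $b:=-\pair\alpha\gamma>0$. Put
$b'=-\pair\gamma\alpha$. The positive root $r_\gamma\alpha=\alpha+b\gamma$
differs from $\alpha$. So its coroot $\alpha^\vee+b'\gamma^\vee$ is positive
and differs from $\alpha^\vee$. Since $\gamma^\vee$ involves a simple coroot
other than $\alpha^\vee$, it follows that $b'>0$.

The reflections $r_\alpha,r_\gamma$ therefore act on the span of
$\alpha,\gamma$ as the Weyl group of a rank $2$ Cartan matrix with off-diagonal
entries $-b,-b'$. If $bb'\ge4$, there are infinitely many roots in
$\NN\alpha+\NN\gamma$. All of them would be inversions of $xr_\alpha$, which is
impossible.

If $bb'\le3$, then $V$ is the direct sum of that span and the common kernel of
$\alpha^\vee,\gamma^\vee$. So $r_\alpha,r_\gamma$ generate a finite nonabelian
group. By a theorem of Tits \cite[\S4.5]{BB}, every finite subgroup of $W$ is
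conjugate into a finite standard parabolic subgroup. In a right-angled group
these are abelian, so this case is also impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
(1) Every state $(x,\theta)$ has $xs>x$. So $x\alpha$ is a positive root, and
by Lemma \ref{lem:rightangled} no fold from this state is negative. The claim
now follows from Theorem \ref{thm:paths}.

(2) At each stage of a history, the slopes are $y\lambda,y'\mu$ with
$\ell(y),\ell(y')\le\ell(w)$. A fold is specified by its root $\beta$ and the
integer $j=\pair{\nu+\theta\alpha}\beta$, and its time is
\begin{equation}\label{eq:time}
\theta=\frac{j-\pair\nu\beta}{\pair\alpha\beta}.
\end{equation}
For small $\epsilon$ we have $|j|\le|\pair\alpha\beta|$. So there are finitely
many candidates for a history, and all their times are rational polynomials in
$\epsilon$ of degree at most $2n$. For sufficiently small $\epsilon$, every
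comparison in the definition of a history is decided by the lowest nonzero
coefficient of such a polynomial. The set of histories is then constant.

Group the histories according to the class of $\kappa$ modulo the root lattice.
The sum of the weights in each group is nonzero, because every weight becomes
positive under the specialization $e^{-t\alpha_i}\mapsto2^t$. But
$e^{u\lambda+v\mu-w(\lambda+\mu)}k_{uv}^w(\lambda,\mu)$ equals $\pm a_{uv}^w$
or $\pm\acirc_{uv}^w$, whose exponents lie in the root lattice by
\cite[Theorem 1]{GK}. Therefore, for every history,
$$\kappa-\big(u\lambda+v\mu-w(\lambda+\mu)\big)$$
lies in the root lattice. Its coordinates are rational polynomials in the
transcendental number $\epsilon$, so they are constant. It therefore equals
$\lim_{\epsilon\to0}\kappa$, whose coordinates are nonnegative by (1).

(3) Each trajectory lowers the length of the upper index by at least one more
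than its number of folds. So a history has at most $\ell(w)$ folds and exits in
total. Encode it by listing $(\beta,j)$ for each fold and $(\sigma,\tau)$ for
each exit. This encoding is unique.

All the roots and coroots involved are obtained from simple ones by
$O(\ell(w))$ simple reflections. Their coordinates therefore have polynomial
bit length, as do the integers $j$ and the coefficients of the times
\eqref{eq:time}. Lengths and descents in $W$ are computed from the signs of
such roots, and times are compared coefficient by coefficient. So in polynomial
time we can check that a list is a history and compute its limiting weight
$e^{-\kappa}\prod_j(e^{-\beta_j}-1)$.

For $\gamma=\sum_in_i\alpha_i$ with $n_i\in\NN$, let $C_\gamma$ be the set of
pairs $(i,l)$ with $1\le l\le n_i$, and give $(i,l)$ the color $i$. Then
$e^{-\gamma}=\prod_i(1+z_i)^{n_i}$ enumerates the subsets of $C_\gamma$ by
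color. The coefficient of $\prod_iz_i^{m_i}$ in the weight of a history thus
counts the choices of a subset of $C_\kappa$ and a nonempty subset of each
$C_{\beta_j}$, having $m_i$ elements of color $i$ in total. Written as sorted
lists, these subsets have polynomial size and can be checked in polynomial
time. The witnesses are the histories together with such a choice.

Finally, $c_{uv}^w$ is the part of $a_{uv}^w$ of degree
$\ell(u)+\ell(v)-\ell(w)$ under $z_i\mapsto-\alpha_i$; see \cite[\S1.3]{GK}.
So when $\sum_im_i$ equals this degree, the coefficient of
$\prod_i\alpha_i^{m_i}$ in $c_{uv}^w$ is the coefficient of
$\prod_iz_i^{m_i}$ in $(-1)^{\ell(u)+\ell(v)-\ell(w)}a_{uv}^w$. Otherwise it is
zero.
\end{proof}

\section{Schubert structure operators}

In \S\ref{sec:paths} we evaluated \eqref{eq:coproduct} by removing the last
letter of $w$. Removing the first letter instead gives the operator formula.

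\begin{proof}[Proof of Theorem \ref{thm:operators}]
Let $\alpha$ be simple, $r=r_\alpha$ and $q=e^{-\alpha}$. For $u',v'\in W$ put
$f=\{\pair{u'\lambda}\alpha\}$ and $g=\{\pair{v'\mu}\alpha\}$. Write
$X=D_{u'}^\lambda$ and $Y=D_{v'}^\mu$. By Lemma \ref{lem:braid},
$$X':=d_\alpha(f)X=[ru'>u']\,D_{ru'}^\lambda,\qquad
Y':=d_\alpha(g)Y=[rv'>v']\,D_{rv'}^\mu.$$
By \eqref{eq:rank1}, $rX=q^fX+(q-1)X'$ and $rY=q^gY+(q-1)Y'$. Hence for
$\varphi\in\FF$,
\begin{align*}
d_\alpha(h)\cdot(\varphi\,X\otimes Y)
={}&\frac{q^{f+g}(r\cdot\varphi)-q^h\varphi}{q-1}\,X\otimes Y\\
&+(r\cdot\varphi)\big(q^g\,X'\otimes Y+q^f\,X\otimes Y'+(q-1)\,X'\otimes Y'\big).
\end{align*}
Apply the factors of $D_Q^{\lambda+\mu}$ to $1\otimes1$ from right to left.
Record in $R$ the steps at which $X'$ is chosen, and in $S$ those at which $Y'$
is chosen. Only reduced $R,S$ survive, and the coefficients are acted on by the
operators $B_k$. The formula now follows from \eqref{eq:coproduct}.

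For exactness of the divisions, we show by descending induction on $k$ that
$B_{k+1}\cdots B_m\cdot1$ is an integer combination of monomials $e^\kappa$
with
$$\kappa\equiv Q_{>k}(\lambda+\mu)-R_{>k}\lambda-S_{>k}\mu$$
modulo the root lattice. For such $\kappa$ and $\alpha=\alpha_{i_k}$, we have
$r\cdot e^\kappa=q^{h_k-f_k-g_k+j}e^\kappa$ for some $j\in\ZZ$. If
$k\notin R\cup S$, then $B_k\cdot e^\kappa=q^{h_k}e^\kappa(q^j-1)/(q-1)$. In
all four cases,
$$B_k\cdot e^\kappa\in
q^{\,h_k-[k\in R]f_k-[k\in S]g_k}\,e^\kappa\ \ZZ[q,q^{-1}],$$
which is the claim for $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:braid}]
We treat the three families together, taking $\FF$ to be the fraction field of
$H_T^*$ in the first case. With the data
$$\begin{array}{c|cccc}
&h_\alpha&p_\alpha&p'_\alpha&\eta_v\\ \hline
L&-\partial_\alpha&1&\alpha&S_v\\
\Lambda&\Dem_\alpha&1&e^{-\alpha}-1&(-1)^{\ell(v)}\xi_v\\
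\Lambda_\circ&\bar\delta_\alpha&e^{-\alpha}&1-e^{-\alpha}&\xi_v^\circ
\end{array}$$
we have $r_\alpha=p_\alpha+p'_\alpha h_\alpha$, and \eqref{eq:KK} reads
$x=\sum_v(\eta_v|_x)h_v$. Let $H$ be the ring generated by the $h_\alpha$. Its
$\ZZ$-basis $\{h_v\}$ is also a left $\FF$-basis of $\FF[W]$. Identify $H$ with
the ring in the second and third tensor factors, by sending $h_\alpha$ to
$\partial_\alpha$, $\Dem_\alpha$ or $\delta_\alpha$ respectively. Since $H$ is
free over $\ZZ$, the ring containing the structure operators embeds in
$\FF[W]\otimes_\ZZ H\otimes_\ZZ H$.

Put $Y_x=\sum_v\eta_v|_x\otimes h_v$. This lies in the ring
$\FF\otimes_\ZZ H$, whose two factors commute and on which $W$ acts through
$\FF$. The identity
$$xr_\alpha=(x\cdot p_\alpha)\,x+(x\cdot p'_\alpha)\,x\,h_\alpha$$
gives $Y_{xr_\alpha}=Y_x\,(x\cdot Y_{r_\alpha})$. By induction,
$Y_{xy}=Y_x\,(x\cdot Y_y)$ for all $x,y\in W$.

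Let $Y_x^{(2)},Y_x^{(3)}$ be the copies of $Y_x$ with $H$ placed in the second
and third factor. All elements of the first kind commute with all elements of
the second kind, and with their $W$-translates. Therefore the left
$\FF$-linear map
$$\Phi:\FF[W]\to\FF[W]\otimes_\ZZ H\otimes_\ZZ H,\qquad
\Phi(x)=Y_x^{(2)}Y_x^{(3)}\,(x\otimes1\otimes1),$$
is a ring homomorphism.

Since $Y_{r_\alpha}=p_\alpha\otimes1+p'_\alpha\otimes h_\alpha$, applying
$\Phi$ to $h_\alpha=(p'_\alpha)^{-1}(r_\alpha-p_\alpha)$ gives
\begin{align*}
\Phi(h_\alpha)={}&(p'_\alpha)^{-1}(p_\alpha^2r_\alpha-p_\alpha)\otimes1\otimes1\\
&+p_\alpha r_\alpha\otimes(h_\alpha\otimes1+1\otimes h_\alpha)
+p'_\alpha r_\alpha\otimes h_\alpha\otimes h_\alpha.
\end{align*}
In the three cases, the operator in the first term is
$$-\partial_\alpha=\partial_\alpha r_\alpha,\qquad
\Dem_\alpha=e^\alpha r_\alpha\Dem_\alpha,\qquad
-e^{-\alpha}\delta_\alpha=-e^{-\alpha}r_\alpha\delta_\alpha.$$
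So $\Phi(h_\alpha)$ is $L^\alpha$, $\Lambda^\alpha$ or $\Lambda_\circ^\alpha$
respectively. These operators therefore satisfy every relation satisfied by the
$h_\alpha$, including the braid relations, and their product along a reduced
word for $w$ is $\Phi(h_w)$.

It remains to compute $\Phi(h_w)$. Expanding $x$ in the first factor as well,
we get
$$\Phi(x)=\sum_{y,u,v}(\eta_y\eta_u\eta_v)|_x\ h_y\otimes h_u\otimes h_v.$$
By left linearity, the coefficient of $h_y\otimes h_u\otimes h_v$ in
$\Phi(h_w)$ is the value of $\eta_y\eta_u\eta_v$ on $h_w$. The bases
$\{\eta_w\}$ and $\{h_w\}$ are dual, so this value is the coefficient of
$\eta_w$ in $\eta_y\eta_u\eta_v$. Substituting from the table gives the three
formul\ae.
\end{proof}

\end{document}
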